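\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\atp}{\mathcal{ATP}}
\newcommand{\B}{\mathbf{b}}
\newcommand{\ep}{\varepsilon}

\title{Optimal Nash Equilibria for Bandwidth Allocation:\\ A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In bandwidth allocation, an agent transmits along a fixed path, at a rate set by the smallest share she holds of a link on that path. Plaut (2019) introduced a trading post mechanism with a nonlinear budget, and stated that for every CES welfare function with $\rho\in(-\infty,1)$, it has Nash equilibria and all of them are optimal. We show that this statement is false without a further hypothesis, for this mechanism and for every other. We then give a short, direct proof of the corrected theorem. An optimal equilibrium exists on every instance. All equilibria are optimal unless some agent is the only user of a narrowest link on her path. Even then, all equilibria are optimal if indifferent agents prefer to spend less on links that others bid on. The proof uses two elementary lemmas and the Lagrange multiplier rule.
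\end{abstract}

\section{Introduction}

Suppose that several agents send data through a network whose links have limited capacity. Each agent has a fixed path and wants to transmit as fast as possible. A social planner wishes to divide the capacity well, but does not know the paths and cannot charge money. A mechanism \emph{Nash-implements} her objective if it always has a pure Nash equilibrium, and every such equilibrium optimizes the objective.

The main theorem of Plaut~\cite[Theorem 4.1]{plaut} states that a variant of trading post Nash-implements CES welfare maximization for every $\rho\in(-\infty,1)$.\footnote{Statement numbers from \cite{plaut} refer to the arXiv version.} Our purpose is to give a simpler proof. However, \emph{the theorem is false as stated}, so we cannot prove it verbatim. We prove its existence claim in full. We prove its optimality claim under either of two additional hypotheses, and we show that no change of mechanism removes the need for such a hypothesis.

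\subsection{Trading post}\label{sec:tp-intro}

In trading post, agents place bids of artificial currency on the links, and each link is divided in proportion to the bids on it. Plaut's mechanism $\atp(\rho)$ imposes the budget constraint $\sum_j b_{ij}^{1-\rho}\le 1$ on each agent $i$. It also offers a special bid for requesting an uncongested link free of charge.

Here is a counterexample to the original statement. There are two links of capacity 1. Agent 1 needs only link 1, and agent 2 needs only link 2. Let agent 1 bid $t=2^{-1/(1-\rho)}$ on \emph{both} links, and let agent 2 bid 1 on link 2. Agent 1 receives all of link 1, so she cannot do better. Agent 2 already places her whole budget on the only link she needs, so neither can she. This equilibrium has utilities $(1,\frac{1}{1+t})$, although $(1,1)$ is attainable.

The trouble is an agent who has reached her highest possible utility and has budget left to waste. We will see that nothing else can go wrong.

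\subsection{Related work}

\paragraph{Trading post.}
The mechanism goes back to Shapley and Shubik~\cite{shapley}. Br\^anzei, Gkatzelis, and Mehta~\cite{branzei} related its equilibria to market equilibria for Leontief utilities, and used this to approximate Nash welfare arbitrarily well. Requiring every good to be wanted by two agents is a familiar assumption in this area; see the strongly competitive games of Feldman, Lai, and Zhang~\cite{feldman}.

The closest work is \cite{plaut}, which contains the only earlier argument for the theorem that we know of. It builds a two-way reduction between trading post with general budget constraints and markets with nonlinear prices, using eleven lemmas. It then proves that equilibria are invariant under rescaling of the constraints, and imports two market results from Goel, Hulett, and Plaut~\cite{goel}. The error is in the necessity direction of \cite[Lemma 3.1]{plaut}, which assumes that raising a bid always buys more of the good. This fails for an agent who is the only bidder.

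We rely on none of these results, but we keep several of Plaut's ideas. Our two lemmas are a corrected form of his Lemma 3.1, and the proof of our Lemma~\ref{lem:sufficient} follows the valid half of his. The equilibrium that we write down is essentially the one that his reduction and rescaling produce.

\paragraph{Prices as Lagrange multipliers.}
Interpreting multipliers as prices is classical. See Eisenberg and Gale~\cite{eg} for markets, and Kelly, Maulloo, and Tan~\cite{kelly} for networks. CES welfare appears in congestion control as the $\alpha$-fairness of Mo and Walrand~\cite{mo}, with $\alpha=1-\rho$. The observation that its multipliers support costs proportional to $x^{1-\rho}$ is due to \cite{goel}.

\paragraph{Implementation theory.}
Maskin~\cite{maskin} showed that Nash-implementable rules must satisfy a monotonicity condition. Our impossibility result applies his argument to a particular pair of instances.

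\subsection{Our results}

Say that an agent has a \emph{private bottleneck} if some link of minimum capacity on her path is needed by nobody else. Call an equilibrium \emph{tight} if no agent takes more than she can use of a link with two or more positive bids. Table~\ref{tbl:results} summarizes our results.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & No private bottlenecks & All instances\\ \hline
An optimal equilibrium exists & yes (Thm.~\ref{thm:main}) & yes (Thm.~\ref{thm:main})\\
Every tight equilibrium is optimal & yes (Thm.~\ref{thm:main}) & yes (Thm.~\ref{thm:main})\\
Every equilibrium is optimal & yes (Thm.~\ref{thm:main}) & no (Thm.~\ref{thm:sharp})
\end{tabular}
\caption{Guarantees of $\atp(\rho)$, for each $\rho\in(-\infty,1)$.}
\label{tbl:results}
\end{table}

\paragraph{A direct proof.}
Theorem~\ref{thm:main} is the corrected theorem. Its proof rests on one observation: the budget equation of an agent who wastes nothing \emph{is} the first-order condition for CES welfare. No intermediate market, general constraint curves, or rescaling is needed. The only outside result we use is the Lagrange multiplier rule for linear constraints.

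\paragraph{Limits of the theorem.}
For $n\ge2$ agents with given paths, $\atp(\rho)$ has only optimal equilibria for all capacities if and only if no link has exactly one user (Theorem~\ref{thm:sharp}). Moreover, no mechanism Nash-implements CES welfare on all instances (Theorem~\ref{thm:impossible}). The latter result includes $\rho=1$, which was left open in \cite{plaut}.

Section~\ref{sec:model} gives the definitions, Section~\ref{sec:main} proves the corrected theorem, and Section~\ref{sec:limits} proves the negative results.

\section{Model}\label{sec:model}

There are agents $N=\{1,\dots,n\}$ and divisible goods (links) $M=\{1,\dots,m\}$, with supplies $s_j>0$. An allocation gives $x_{ij}\ge0$ of good $j$ to agent $i$, subject to $\sum_i x_{ij}\le s_j$. Agent $i$ desires a nonempty set $R_i\subseteq M$ and has utility $\min_{j\in R_i}x_{ij}$. Put $w_{ij}=1$ for $j\in R_i$ and $w_{ij}=0$ otherwise. Utility $v_i$ requires exactly that $x_{ij}\ge w_{ij}v_i$ for all $j$, so the attainable utility vectors form the polytope
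\[
U=\Big\{v\in\mathbb{R}_{\ge0}^n:\ \sum_{i\in N} w_{ij}v_i\le s_j\ \text{ for all } j\in M\Big\}.
\]
Agent $i$'s utility is at most $\sigma_i=\min_{j\in R_i}s_j$, and we call her \emph{saturated} when it equals $\sigma_i$. A \emph{private bottleneck} of $i$ is a good $j\in R_i$ with $s_j=\sigma_i$ that no other agent desires.

The CES welfare of $v$ is $(\sum_i v_i^\rho)^{1/\rho}$, or the geometric mean when $\rho=0$. Maximizing it is the same as maximizing
\[
W(v)=\sum_{i\in N}h(v_i),\qquad\text{where } h(t)=t^\rho/\rho \text{ for }\rho\ne0,\quad h(t)=\log t\text{ for }\rho=0.
\]
Here $h(0)=-\infty$ if $\rho\le0$. We write $a=1-\rho$ throughout. For $\rho\le1$, the function $h$ is concave and $h'(t)=t^{-a}$ for $t>0$. An allocation is \emph{optimal} if its utility vector maximizes $W$ over $U$.

\subsection{The trading post mechanism}

Fix $\rho<1$, so that $a>0$. In the mechanism $\atp(\rho)$ of \cite{plaut}, agent $i$ chooses bids $b_{ij}\in\mathbb{R}_{\ge0}\cup\{\beta\}$ with $\sum_j b_{ij}^a\le1$. The symbol $\beta$ counts as $0$ in all equations and inequalities. Define the \emph{price} of good $j$ by
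\[
p_j=\frac{1}{s_j}\sum_{k\in N}b_{kj}.
\]
The goods are allocated in three steps.
\begin{enumerate}
\item A good with $p_j>0$ is divided proportionally: $x_{ij}=b_{ij}/p_j$.
\item If $p_j=0$, an agent $i$ who bid $\beta$ on $j$ receives $x_{ij}=x_{i\ell_i}$, where $\ell_i$ is some good on which her bid is positive. If she has no positive bid, or did not bid $\beta$ on $j$, she receives none of $j$.
\item If a good is now over-allocated, each agent who bid $\beta$ on it forfeits her whole bundle.
\end{enumerate}
The result is always a valid allocation. Our arguments hold however the goods $\ell_i$ are chosen.

\subsection{Implementation theory}

An \emph{equilibrium} always means a pure Nash equilibrium: no agent can strictly raise her utility by changing only her own strategy. A mechanism \emph{Nash-implements CES welfare} on a class of instances if, on each of them, an equilibrium exists and every equilibrium outcome is optimal. The mechanism may depend on the supplies, but not on the sets $R_i$.

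When a bid profile $\B$ is under discussion, $p_j$ and $u_i$ denote its prices and utilities.

\begin{definition}
A good is \emph{contested} if at least two agents bid positive amounts on it. An equilibrium of $\atp(\rho)$ is \emph{tight} if $b_{ij}=w_{ij}u_ip_j$ for every agent $i$ and every contested good $j$.
\end{definition}

\section{Nash-implementing CES welfare with trading post}\label{sec:main}

This section proves the following theorem.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
Let $\rho\in(-\infty,1)$. On every instance:
\begin{enumerate}
\item $\atp(\rho)$ has a tight equilibrium.
\item Every tight equilibrium is optimal.
\item If no agent has a private bottleneck, every equilibrium is tight.
\end{enumerate}
In particular, $\atp(\rho)$ Nash-implements CES welfare on the instances without private bottlenecks.
\end{restatable}

\subsection{Intuition behind the proof}

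To hold exactly $u_i$ of good $j$ at price $p_j$, agent $i$ must bid $u_ip_j$. If she does this on each desired good and thereby exhausts her budget, then
\[
\sum_{j\in R_i}(u_ip_j)^a=1,\qquad\text{that is,}\qquad h'(u_i)=\sum_{j\in R_i}p_j^a .
\]
This is the first-order condition for maximizing $W$ over $U$, with multiplier $p_j^a$ on good $j$. Read in one direction, it turns an optimum into an equilibrium. Read in the other, it certifies that an equilibrium is optimal.

\subsection{Equilibrium conditions}

The first lemma shows that every unsaturated agent bids in the way just described.

\begin{lemma}\label{lem:necessary}
In any equilibrium, each agent $i$ satisfies
\[
u_i>0,\qquad b_{ij}\ge w_{ij}u_ip_j\ \text{ for all } j,\qquad \sum_{j\in R_i}(u_ip_j)^a\le1 .
\]
If $i$ is unsaturated, the last two conditions hold with equality.
\end{lemma}

\begin{proof}
Small positive bids on all goods guarantee positive utility, so $u_i>0$. If $j\in R_i$ and $p_j>0$, then $u_i\le x_{ij}\le b_{ij}/p_j$. Hence $b_{ij}\ge w_{ij}u_ip_j$ for every $j$, and
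\begin{equation}\label{eq:budget}
\sum_{j\in R_i}(u_ip_j)^a\ \le\ \sum_{j\in M}b_{ij}^a\ \le\ 1 .
\end{equation}
Suppose the left side is less than 1. For small $\ep>0$, agent $i$ can then afford to bid $u_ip_j+\ep$ on each $j\in R_i$ and $0$ elsewhere. This bid does not use $\beta$, so it incurs no forfeit. It raises the total bid on each good by at most $\ep$, so her share of each $j\in R_i$ is at least
\begin{equation}\label{eq:deviation}
s_j\cdot\frac{u_ip_j+\ep}{s_jp_j+\ep}\ =\ u_i+\frac{\ep\,(s_j-u_i)}{s_jp_j+\ep}.
\end{equation}
If $i$ is unsaturated, this exceeds $u_i$ for every $j\in R_i$, contradicting equilibrium. Thus for an unsaturated agent, \eqref{eq:budget} holds with equality throughout, which forces $b_{ij}=w_{ij}u_ip_j$ for all $j$.
\end{proof}

The second lemma is the converse.

\begin{lemma}\label{lem:sufficient}
Let $\B$ be a bid profile in which agent $i$ has $\sum_j b_{ij}^a=1$ and $b_{ij}=w_{ij}u_ip_j$ for all $j$. Then $i$ has no profitable deviation.
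\end{lemma}

\begin{proof}
Her budget is exhausted, so any deviation $b_i'$ has $b'_{ij}\le b_{ij}$ for some good $j$ with $b_{ij}>0$. For this good, $j\in R_i$ and her Step 1 share under $\B$ is $b_{ij}/p_j=u_i$. If another agent bids a positive amount on $j$, then her share is increasing in her own bid, so the deviation gives her at most $u_i$ of $j$. Otherwise $u_i=s_j$, and no allocation gives her more.
\end{proof}

\subsection{Main theorem}

We use the Lagrange multiplier (Karush--Kuhn--Tucker) rule in the following standard form~\cite{bertsekas}. \emph{If a function attains its maximum over a polyhedron $\{v:Av\le c\}$ at a point $u$, and is continuously differentiable near $u$, then its gradient at $u$ is a nonnegative combination of the rows of $A$ whose constraints hold with equality at $u$.}

\thmMain*

\begin{proof}
\emph{Part 1.} The function $W$ is upper semicontinuous on the compact set $U$, so it has a maximizer $u$. Since $U$ contains a strictly positive vector $e$, the maximum is finite. Every $u_i$ is positive. For $\rho\le0$ this follows from finiteness. For $0<\rho<1$, if $u_i=0$, then moving to $(1-t)u+te$ gains order $t^\rho$ in the $i$th term of $W$ and loses at most $O(t)$ in the others, which is an improvement for small $t>0$.

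The multiplier rule now gives nonnegative multipliers for the supply constraints. Writing them as $p_j^a$ with $p_j\ge0$, we have
\begin{equation}\label{eq:kkt}
u_i^{-a}=\sum_{j\in R_i}p_j^a\ \text{ for all } i,\qquad\qquad \sum_{i\in N}w_{ij}u_i=s_j\ \text{ whenever } p_j>0 .
\end{equation}
Define bids by
\[
b_{ij}=\begin{cases}
u_ip_j&\text{if } j\in R_i\text{ and }p_j>0,\\
\beta&\text{if } j\in R_i\text{ and }p_j=0,\\
0&\text{if } j\notin R_i.
\end{cases}
\]
By the first half of \eqref{eq:kkt}, every agent spends exactly her budget. By the second half, the total bid on $j$ is $s_jp_j$, so $p_j$ is indeed the price of $j$. Step 1 gives agent $i$ exactly $u_i$ of each good on which her bid is positive. There is at least one such good, so Step 2 gives her $u_i$ of each remaining good in $R_i$. Thus $x_{ij}=w_{ij}u_i$, and Step 3 does nothing because $u\in U$. By Lemma~\ref{lem:sufficient} these bids form an equilibrium, and it is tight by construction.

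\medskip
\emph{Part 2.} Take a tight equilibrium, with prices $p$ and utilities $u$. Put $q_j=p_j^a$ if $j$ is contested, and $q_j=0$ otherwise. Summing $b_{ij}=w_{ij}u_ip_j$ over the agents shows that $\sum_i w_{ij}u_i=s_j$ whenever $q_j>0$. We claim that for every $v\in U$ and every agent $i$,
\begin{equation}\label{eq:agent}
u_i^{-a}(v_i-u_i)\ \le\ \Big(\sum_{j\in R_i}q_j\Big)(v_i-u_i).
\end{equation}
If $i$ is saturated, this holds because $v_i\le u_i$, while $\sum_{j\in R_i}q_j\le u_i^{-a}$ by Lemma~\ref{lem:necessary}. If $i$ is unsaturated, the same lemma gives $0<b_{ij}=u_ip_j<s_jp_j$ for each $j\in R_i$ with $p_j>0$. Each such good is therefore contested, so $\sum_{j\in R_i}q_j=\sum_{j\in R_i}p_j^a=u_i^{-a}$, and \eqref{eq:agent} is an equality.

By concavity of $h$ and \eqref{eq:agent},
\[
W(v)-W(u)\ \le\ \sum_{i\in N}u_i^{-a}(v_i-u_i)\ \le\ \sum_{j\in M}q_j\Big(\sum_{i\in N}w_{ij}v_i-s_j\Big)\ \le\ 0 .
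\]
Hence the equilibrium is optimal.

\medskip
\emph{Part 3.} A saturated agent $i$ holds the whole supply of some $j\in R_i$ with $s_j=\sigma_i$. In equilibrium all utilities are positive, so no other agent desires $j$, and $j$ is a private bottleneck. If there are no private bottlenecks, then, no agent is saturated, and Lemma~\ref{lem:necessary} shows that the equilibrium is tight.
\end{proof}

\subsubsection{Tightness as a tie-breaking rule}

Tightness has an interpretation in terms of incentives. Define agent $i$'s \emph{rival spending} to be $\sum_j b_{ij}^a$, summed over the goods on which some other agent bids a positive amount. Call an agent \emph{frugal} if she maximizes her utility first, and minimizes her rival spending among the bids that do so.

The equilibria among frugal agents are exactly the tight equilibria. In a tight equilibrium, an agent's rival spending goes only to desired goods of which she holds exactly $u_i$, so any cut lowers her utility. In an equilibrium that is not tight, Lemma~\ref{lem:necessary} shows that $b_{ij}>w_{ij}u_ip_j$ for some agent $i$ and contested good $j$. The left side of \eqref{eq:budget} is then less than 1. For small $\ep$, the deviation in that lemma lowers her rival spending, and by \eqref{eq:deviation} it keeps her utility at least $u_i$.

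Parts 1 and 2 of Theorem~\ref{thm:main} therefore say that \emph{with frugal agents, $\atp(\rho)$ Nash-implements CES welfare on every instance.}

\section{Private links and the limits of Nash implementation}\label{sec:limits}

We return to agents who care only about their utility. Nothing in this section is needed for Theorem~\ref{thm:main}.

\subsection{The paths for which trading post is always optimal}

The first result identifies the weakest assumption on the paths alone under which the original claim holds.

\begin{theorem}\label{thm:sharp}
Fix $\rho\in(-\infty,1)$, $n\ge2$, and sets $R_1,\dots,R_n$. Every equilibrium of $\atp(\rho)$ is optimal for every choice of supplies if and only if no good is desired by exactly one agent.
\end{theorem}

\begin{proof}
If no good is desired by exactly one agent, there are no private bottlenecks, and Theorem~\ref{thm:main} applies.

Conversely, suppose that only agent 1 desires good $\ell$. Let agent 1 bid $t=m^{-1/a}$ on every good. Let each agent $k\ne1$ bid $|R_k|^{-1/a}$ on the goods in $R_k$ and $0$ elsewhere. Choose $s_\ell=t/2$, and for $j\ne\ell$ let $s_j$ be the total bid on $j$, so that $p_j=1$.

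Each agent $k\ne1$ has utility $|R_k|^{-1/a}$ and meets the conditions of Lemma~\ref{lem:sufficient}. Agent 1 receives all of good $\ell$ and $t$ of every other good, so she is saturated, with utility $t/2$. The bids therefore form an equilibrium. Transferring $t/2$ of each good in $R_2$ from agent 1 to agent 2 raises agent 2's utility and leaves the other (positive) utilities unchanged. The equilibrium is thus not optimal.
\end{proof}

\subsection{CES welfare is not Nash-implementable on all instances}

One might hope to repair the mechanism instead of the statement. This cannot be done.

\begin{theorem}\label{thm:impossible}
For every $\rho\in(-\infty,1]$, no mechanism Nash-implements CES welfare on all instances, even with four agents and four goods of fixed supply.
\end{theorem}

\begin{proof}
Let $s=(1,3,2,2)$ and
\[
R_1=\{1,2\},\qquad R_2=\{2,3\},\qquad R_3=\{2,4\},\qquad R_4=\{3,4\}.
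\]
Each agent desires two goods, so adding the four supply constraints gives $\sum_i v_i\le4$ on $U$. Equality requires all four constraints to bind, which happens exactly at $v=(1,1,1,1)$. Since $h(t)\le h(1)+t-1$, this vector is the unique maximizer of $W$. An implementing mechanism must therefore have an equilibrium in which every utility is 1. In that equilibrium, agent 1 holds all of good 1.

Now replace $R_1$ by $\{1\}$, and keep the same strategies. Agent 1 is saturated, and the other agents' preferences have not changed. The strategies thus remain an equilibrium, still with utilities $(1,1,1,1)$. But $(1,\,1+t,\,1+t,\,1-t)$ is now attainable for $0\le t\le1/2$, and the derivative of $W$ along this segment at $t=0$ is $h'(1)=1$. So the equilibrium is not optimal.
\end{proof}

\section{Conclusion and future work}

The guarantee of Plaut's mechanism follows directly from reading each agent's budget equation as a first-order condition. Optimal equilibria always exist, and the only source of other equilibria is waste by saturated agents. Excluding private bottlenecks removes this waste, as does frugal tie-breaking. Without some such assumption, Nash implementation is impossible.

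Two questions remain. Theorem~\ref{thm:sharp} characterizes the paths that are safe for all supplies, but we have not characterized the individual instances on which every equilibrium is optimal. We also do not know whether utilitarian welfare ($\rho=1$) can be Nash-implemented on instances without private bottlenecks.

\end{document}
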